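# Successive Approximation Is Optimal for Regression Codes: Exact Trade-offs Between Rate and Number of Iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a regression code with an i.i.d. Gaussian design matrix can approach the Shannon limits in a given number of iterations. The codebook and the number of columns are arbitrary. The algorithm may multiply the matrix and its transpose by $o(n)$ adaptively chosen vectors, arranged in $T$ rounds, with unlimited computation in between. We show that every such encoder is equivalent to a $T$-step successive approximation scheme, and that every such scheme is realized by a greedy encoder for a sparse regression code. For a Gaussian source, the smallest distortion at rate $R$ is exactly $\sigma^2(1+2R/T)^{-T}$. For every discrete memoryless source and distortion measure we obtain a single-letter formula, whose gap from the Shannon limit is of order $1/T$. For the Gaussian channel, the largest rate decodable in $T$ rounds is exactly $\frac T2\big(1-(1+\mathsf{snr})^{-1/T}\big)$.

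## I. Introduction

The rate-distortion function specifies how many bits a compressor needs, but says nothing about the computation required to find them. Efficient codes approaching this limit are known. Much less is known in the other direction, because a computational converse must rule out every codebook in a class together with every algorithm for it.

In this paper, we prove such converses for regression codes, whose codewords are linear combinations of the columns of a Gaussian design matrix. The main example is the Sparse Regression Code (SPARC) of Barron and Joseph [2], [3]. Venkataramanan, Sarkar and Tatikonda [1] showed that a greedy SPARC encoder attains the Gaussian distortion-rate function. They asked how the complexity can scale with the gap to this limit. They also suggested less greedy encoders, based on column swaps, convex optimization or approximate message passing (AMP), and proposed extending successive refinement to general sources.

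We address these questions with complexity measured by the number $T$ of iterations, or *rounds*. A round consists of correlating vectors with the columns and then forming combinations of columns. The contributions are as follows.

- **A normal form for all encoders.** For any source and any codebook, the output of a $T$-round encoder is close to that of a $T$-step successive approximation process of the same rate. A greedy SPARC encoder realizes these processes (Theorem 1).

- **The exact limit for Gaussian sources.** The smallest distortion is $\sigma^2(1+2R/T)^{-T}$ (Corollary 2). For a given number of rounds, no outer code, power allocation, beam search or message-passing rule improves on greedy encoding.

- **The exact limit for discrete memoryless sources.** We give a single-letter formula for every distortion measure (Theorem 2). Reaching distortion $D$ at rate $R^*(D)+\Delta$ takes at least $R^*(D)^2/\Delta$ rounds. Conversely, $O(1/\Delta)$ rounds bring both rate and distortion within $\Delta$ of the Shannon limit.

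- **The exact limit for channel decoding.** We find the $T$-round capacity of the Gaussian channel, with a strong converse (Theorem 3).

These lower bounds concern i.i.d. Gaussian designs accessed through matrix-vector products. They are not lower bounds on the running time of arbitrary codes, such as polar codes and lattices [4], [5].

We briefly review related work. With exhaustive search, SPARCs attain the Gaussian rate-distortion function [6]. The closest earlier result is by Reeves and Venkataramanan [7], who analyze two greedy rules for additive orthogonal regression codes. For the correlation rule they obtain the distortion $\sigma^2\prod_t n/(n+\omega_t^2)$, where $\omega_t$ is the Gaussian width of stage $t$, and show that their power allocation is essentially optimal for that rule. Gaussian achievability in Corollary 2 also follows from their formula. What is new there is the converse over all codebooks and encoders. Selecting Gaussian vectors by correlation with a model's drift has been used in image compression by Ohayon et al. [8].

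For sparse-graph codes, Khandekar and McEliece [9] conjectured that the number of decoding iterations grows inversely with the gap to capacity. Sason and Wiechman [10] proved such bounds for certain ensembles on the erasure channel. Our results give this law, with sharp constants, for Gaussian regression codes. Achievability in Theorem 3 is a version of the successive decoder of [2]; see [11] for AMP decoding.

Our proofs use Gaussian conditioning [12], [13]. This technique underlies query lower bounds for eigenvectors [14] and the optimality of AMP among first-order methods for i.i.d. priors [15]. Here the coefficient set has no product structure and the algorithm has no regularity. The link between iterative algorithms and stochastic control also appears in the optimization of spin glasses [16].

Section II defines the codes and the computational model. Section III describes the greedy encoder. Section IV states the results, Section V proves Theorem 1, and Section VI concludes. The remaining proofs are in the appendices.

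*Notation:* Logarithms are natural and rates are in nats. We write $\|\cdot\|$ for the Euclidean norm or the operator norm, and $\gamma$ for the standard Gaussian measure. The Shannon rate-distortion and distortion-rate functions are $R^*(\cdot)$ and $D^*(\cdot)$. We use the standard bound
$$P\big(\|\mathbf G\|>\sqrt n+\sqrt q+x\big)\le e^{-x^2/2}\tag{1}$$
for an $n\times q$ matrix $\mathbf G$ with i.i.d. $\mathcal N(0,1)$ entries.

## II. The Regression Codebook

Let $\mathbf A$ be an $n\times N$ matrix with i.i.d. $\mathcal N(0,1)$ entries, where $N$ is arbitrary. A *regression code* of rate $R$ is a set $\mathcal B$ of at most $e^{nR}$ unit vectors in $\mathbb R^N$, chosen independently of $\mathbf A$. In a SPARC, the columns are divided into sections of size $M$, and each $\beta\in\mathcal B$ has one non-zero entry per section.

*Decoder:* On receiving $\hat\beta\in\mathcal B$, the decoder applies a fixed function $f$ to each coordinate of $\mathbf A\hat\beta$. For squared error, $f(u)=au$ is a gain. For a finite reconstruction alphabet, $f$ is a step function with finitely many steps.

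*Encoder:* The encoder knows $\mathcal B$ and the source sequence $\mathbf X$, which is independent of $\mathbf A$. It learns about $\mathbf A$ by queries. A *left query* $u\in\mathbb R^n$ returns $\mathbf A^{\mathsf T}u$. A *right query* $b\in\mathbb R^N$ returns $\mathbf Ab$.

**Definition 1.** A *round* is a run of left queries followed by a run of right queries; either run may be empty. A *$(T,Q)$-algorithm* makes at most $Q$ queries in at most $T$ rounds. Each query, and the output $\hat\beta\in\mathcal B$, is an arbitrary measurable function of the input, private randomness and all earlier answers.

Queries may be adaptive even within a run. One iteration of matching pursuit, iterative thresholding or AMP uses one round. Running $o(n)$ interacting copies of such an iteration in parallel still uses one round. The encoder of [1] with $L$ sections is an $(L,2L)$-algorithm.

## III. The Successive Approximation Encoder

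We first describe an idealized procedure that involves no design matrix.

**Definition 2.** A *$T$-step process* for $\mathbf X$ consists of $\sigma$-fields $\mathcal G_0\subseteq\dots\subseteq\mathcal G_T$ and the following objects.

1. A discrete *side variable* $J$. Both $J$ and $\mathbf X$ are $\mathcal G_0$-measurable.
2. Weights $\delta_1,\dots,\delta_T\ge0$, determined by $J$, with $\sum_t\delta_t^2=1$.
3. *Drifts* $\mathbf h_t\in\mathbb R^n$, where $\mathbf h_t$ is $\mathcal G_{t-1}$-measurable.
4. *Noises* $\mathbf Z_t\sim\mathcal N(0,I_n)$, where $\mathbf Z_t$ is $\mathcal G_t$-measurable and independent of $\mathcal G_{t-1}$.

Its output and its cost are
$$\mathbf U=\sum_{t=1}^T\delta_t(\mathbf h_t+\mathbf Z_t),\qquad \text{cost}=\frac12\sum_{t=1}^T\|\mathbf h_t\|^2 .$$
The process is *plain* if $J$ is constant. It is *scalar* if it is plain and $n=1$.

Fix a plain process, numbers $R_1,\dots,R_T\ge0$ and $M\ge2$. Let $\omega_M$ be the expected maximum of $M$ independent standard Gaussians, so that $\omega_M^2/(2\log M)\to1$. Write $\mathbf A=[\mathbf A_1,\dots,\mathbf A_T]$, where $\mathbf A_t$ has
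$$L_t=\lfloor 2nR_t/\omega_M^2\rfloor+1$$
sections of $M$ columns. The encoder works as follows.

*Step $t$, for $t=1,\dots,T$:*

1. Draw $\mathbf h_t$ from its conditional law given $\mathbf X$ and the earlier drifts and noises. Put $u=\mathbf h_t/\|\mathbf h_t\|$, using any unit vector if $\mathbf h_t=0$. Put $\alpha=\min\{1,\|\mathbf h_t\|/(\omega_M\sqrt{L_t})\}$.
2. Compute $g=\mathbf A_t^{\mathsf T}u$ and draw an independent standard Gaussian vector $\tilde g$.
3. In each section, select the largest entry of $\alpha g+\sqrt{1-\alpha^2}\,\tilde g$. Let $\beta_t$ equal $L_t^{-1/2}$ at the selected positions and zero elsewhere.
4. Draw an independent $\zeta\sim\mathcal N(0,1)$ and set $\mathbf Z_t=(I-uu^{\mathsf T})\mathbf A_t\beta_t+\zeta u$.

*Step $T+1$:* Output $\hat\beta=(\delta_1\beta_1,\dots,\delta_T\beta_T)$.

This is the maximum-correlation rule of [1] with two changes. Many sections are treated at once, and the drift takes the place of the residual.

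### A. Computational Complexity

Each step uses one left query and one right query. For fixed $T$ and $R=\sum_tR_t$, the matrix has $O(nM/\log M+M)$ columns. The running time is proportional to the size of the matrix, plus the time needed to draw the drifts. For memoryless sources the drifts are drawn coordinate by coordinate from fixed single-letter rules. We will take $M=n$.

### B. Heuristic Explanation of Optimality

This subsection is informal. A right query in a new direction returns fresh Gaussian noise, which the encoder cannot influence. A left query $u$ reveals the component of every codeword along $u$. Requiring that component to be $z$ standard deviations above its mean leaves a fraction of about $e^{-z^2/2}$ of the codewords. With $e^{nR}$ codewords, the total of $z^2/2$ over all left queries is therefore at most about $nR$.

Any encoder thus alternates between choosing drift, at quadratic cost, and accepting noise. It also chooses how to combine its $Q$ queries, but that choice carries only $o(n)$ nats when $Q=o(n)$.

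## IV. Main Results

Fix $R>0$. For $1\le Q\le n/8$, let
$$\epsilon=\frac Qn\log\frac nQ,$$
which tends to zero when $Q=o(n)$. The letter $c$ denotes constants that depend only on $R$.

**Theorem 1.** Let $\mathbf X$ have any distribution.

(a) For every regression code of rate $R$ and every $(T,Q)$-encoder, there is a $T$-step process, on an extension of the probability space, such that
$$\text{cost}\le nR\ \text{ almost surely},\qquad H(J)\le cn\epsilon,\qquad \mathbb E\|\mathbf A\hat\beta-\mathbf U\|^2\le cn\epsilon .$$

(b) For every plain process, the algorithm of Section III is a $(T,2T)$-encoder with
$$\log|\mathcal B|\le \frac{2\log M}{\omega_M^2}\,n\sum_tR_t+T\log M .$$
Its drifts and noises have the law of the process, and
$$\mathbb E\|\mathbf A\hat\beta-\mathbf U\|^2\le 2T+\sum_t\mathbb E\big(\|\mathbf h_t\|-\sqrt{2nR_t}\big)_+^2 .$$

**Corollary 1.** Every $T$-step process with expected cost at most $nR$ satisfies
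$$I(\mathbf X;\mathbf U)\le H(J)+\frac{nT}2\log\Big(1+\frac{2R}T\Big).$$
Hence the codeword of a $(T,o(n))$-encoder is within mean-square distance $o(n)$ of a vector carrying at most $\frac{nT}2\log(1+2R/T)+o(n)$ nats about the source.

*Proof.* Put $\mathbf W_t=\mathbf h_t+\mathbf Z_t$. The output is a function of $(J,\mathbf W_1,\dots,\mathbf W_T)$. We have $\mathbb E\|\mathbf W_t\|^2=n+\mathbb E\|\mathbf h_t\|^2$, and the differential entropy of $\mathbf W_t$ given $\mathcal G_{t-1}$ is $\frac n2\log 2\pi e$. Therefore
$$I(\mathbf X;\mathbf W_t\mid J,\mathbf W_1,\dots,\mathbf W_{t-1})\le\frac n2\log\Big(1+\frac{\mathbb E\|\mathbf h_t\|^2}n\Big).$$
Sum over $t$ and use concavity of the logarithm. The last claim follows from Theorem 1(a). ∎

**Corollary 2.** Let $\mathbf X$ be i.i.d. $\mathcal N(0,\sigma^2)$. For every regression code of rate $R$, every $(T,Q)$-encoder and every gain $a\ge0$,
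$$\Big(\tfrac1n\mathbb E\|\mathbf X-a\mathbf A\hat\beta\|^2\Big)^{1/2}\ \ge\ \sigma\Big(1+\frac{2R}T\Big)^{-T/2}e^{-c\epsilon}-a\sqrt{c\epsilon}.\tag{2}$$
For each fixed $T$, the infimum of the distortions attainable as $n\to\infty$ with $Q=o(n)$ is
$$D_T(R)=\sigma^2\Big(1+\frac{2R}T\Big)^{-T}.\tag{3}$$

*Proof.* The Gaussian rate-distortion bound gives
$$\mathbb E\|\mathbf X-a\mathbf U\|^2\ge n\sigma^2e^{-2I(\mathbf X;\mathbf U)/n}.$$
Inequality (2) now follows from Theorem 1(a), Corollary 1 and the triangle inequality.

For achievability, take $R'<R$. Let $b=\sqrt{2R'/T}$ and $d_t=\sigma^2(1+b^2)^{-t}$. Define a scalar process by $r_0=X$ and
$$h_t=\frac{b\,r_{t-1}}{\sqrt{d_{t-1}}},\qquad a\delta_t=\frac{b\sqrt{d_{t-1}}}{1+b^2},\qquad r_t=r_{t-1}-a\delta_t(h_t+Z_t).$$
The gain $a$ is fixed by $\sum_t\delta_t^2=1$. By induction $\mathbb Er_t^2=d_t$, so $\mathbb Eh_t^2=2R'/T$.

Apply Theorem 1(b) to $n$ independent copies, with $R_t=R'/T$ and $M=n$. The rate is below $R$ for large $n$. The law of large numbers gives
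$$\mathbb E\big(\|\mathbf h_t\|-\sqrt{2nR_t}\big)_+^2\le\mathbb E\big|\|\mathbf h_t\|^2-2nR_t\big|=o(n).\tag{4}$$
The distortion therefore tends to $d_T$. Let $R'\uparrow R$. ∎

Next consider an i.i.d. source on a finite alphabet, a finite reconstruction alphabet, and a distortion measure $0\le d(x,y)\le d_{\max}$. For a step function $f$, define
$$D_T(R;f)=\inf\ \mathbb E\,d\Big(X,\ f\Big(\sum_{t=1}^T\delta_t(h_t+Z_t)\Big)\Big).\tag{5}$$
The infimum is over scalar processes with $\frac12\sum_t\mathbb Eh_t^2\le R$.

**Theorem 2.**

(a) Fix $T$ and $f$. Over all regression codes of rate $R$ and all $(T,o(n))$-encoders, the infimum of the limiting expected distortions is $D_T(R;f)$. The algorithm of Section III approaches it.

(b) For every $f$,
$$D_T(R;f)\ge D^*\Big(\frac T2\log\Big(1+\frac{2R}T\Big)\Big).$$

(c) There are a step function $f$ and a constant $c'$, both independent of $T$, such that for all $T\ge2$,
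$$D_T(R+c'/T;f)\le D^*(R)+c'/T .$$

*Proof.* In Appendix B.

Finally, consider communication over the channel
$$\mathbf Y=\mathbf A\beta+\sqrt v\,\mathbf w,\qquad \mathbf w\sim\mathcal N(0,I_n),$$
with $\beta$ uniform on $\mathcal B$. Here $\mathsf{snr}=1/v$ and the capacity is $C=\frac12\log(1+\mathsf{snr})$. The decoder is a $(T,Q)$-algorithm with input $\mathbf Y$.

**Theorem 3.** Let
$$C_T=\frac T2\Big(1-(1+\mathsf{snr})^{-1/T}\Big).\tag{6}$$
If $|\mathcal B|\ge e^{nR}$ with $R>C_T$, then $P(\hat\beta=\beta)\to0$ for every $(T,o(n))$-decoder. Every rate below $C_T$ is achievable with vanishing error probability by a polynomial-time $(T,2T)$-decoder.

*Proof.* In Appendix C.

*Remarks:*

1. Some limit on $Q$ is necessary. With $n$ left queries an algorithm reads all of $\mathbf A$ in one round, and can then search exhaustively.
2. Theorem 1 and (2) are non-asymptotic, and their constants do not depend on $T$ or $N$. Even an exponentially large dictionary does not help.
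3. Theorem 1(a) and Corollary 1 make no assumption on the source and do not refer to a distortion measure.

### A. Performance versus Complexity Trade-off

Write $R^*=R^*(D)$. By Theorem 2(b) and Corollary 2, any rate $R$ at which distortion $D$ is attainable in $T$ rounds satisfies
$$R\ \ge\ \frac T2\big(e^{2R^*/T}-1\big)\ \ge\ R^*+\frac{(R^*)^2}T .$$
The first inequality is tight for the Gaussian source. For the channel,
$$C_T=\frac T2\big(1-e^{-2C/T}\big)=C-\frac{C^2}T+O(T^{-2}).$$
As the gap $\Delta$ tends to zero, the optimal number of rounds is thus $(1+o(1))(R^*)^2/\Delta$ for Gaussian compression and $(1+o(1))C^2/\Delta$ for communication.

For example, at one bit per sample, (3) exceeds $D^*(R)$ by 2.24 dB for $T=1$, by 0.38 dB for $T=10$, and by 0.04 dB for $T=100$.

### B. Successive Refinement Interpretation

A step that spends $r$ nats per sample acts as a Gaussian channel with signal-to-noise ratio $2r$. It therefore conveys at most $\frac12\log(1+2r)$ nats, and loses about $r^2$. Splitting the rate equally over $T$ steps minimizes the total loss.

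In [1], successive refinement is presented as a feature of one particular encoder. Theorem 1(a) shows that every encoder making $o(n)$ queries has this structure, whatever the codebook.

## V. Proof of Theorem 1

For part (a), we write the codeword exactly as noise plus drift, and bound the drift by the rate. We then remove the dependence created by the encoder's choice of coefficients, and distribute the drift over the steps. Part (b) is proved at the end.

### A. Decomposing the Codeword

Replace each query by its normalized component orthogonal to the earlier queries of the same type. If that component is zero, use any new orthogonal direction, adding unused columns to $\mathbf A$ if necessary. The original answers can be recovered from the new ones.

Pad the last right run so that there are exactly $Q$ queries. Then append one more right query so that $\hat\beta$ lies in the span of the right queries. There are now $q=Q+1\le n/4$ queries.

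Denote query $k$ by $u_k$ if it is a left query and by $b_k$ if it is a right query. Let $P_k$ and $\Pi_k$ be the projections onto the spans of the left and right queries, respectively, made before step $k$. Take i.i.d. vectors $\eta_k\sim\mathcal N(0,I_n)$ that the encoder does not see, and define
$$\begin{aligned}
&\xi_k=(I-P_k)\mathbf Ab_k+P_k\eta_k &&\text{at a right step},\\
&\xi_k=\eta_k,\qquad g_k=(I-\Pi_k)\mathbf A^{\mathsf T}u_k &&\text{at a left step}.
\end{aligned}$$
Let $\mathcal F_k$ be generated by $\mathbf X$, the encoder's randomness, the first $k$ answers and $\eta_1,\dots,\eta_k$.

**Lemma 1.** Given $\mathcal F_{k-1}$, we have $\xi_k\sim\mathcal N(0,I_n)$. At a left step we also have $g_k\sim\mathcal N(0,I-\Pi_k)$.

*Proof.* In Appendix A.

In particular, $\Xi=[\xi_1,\dots,\xi_q]$ has i.i.d. standard Gaussian entries.

Put $\theta_k=\langle b_k,\hat\beta\rangle$ at right steps and $\theta_k=0$ at left steps, so that $\|\theta\|=1$. If left step $i$ precedes right step $k$, then $\Pi_ib_k=0$, and so $\langle u_i,\mathbf Ab_k\rangle=\langle g_i,b_k\rangle$. If instead $k<i$, then $\langle g_i,b_k\rangle=0$. Expanding $\mathbf A\hat\beta=\sum_k\theta_k\mathbf Ab_k$ therefore gives
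$$\mathbf A\hat\beta=\Xi\theta-\sum_k\theta_kP_k\eta_k+\sum_{i\text{ left}}\langle g_i,\hat\beta\rangle\,u_i .\tag{7}$$
The $\eta_k$ are independent of $\theta$ and of the projections. The middle term thus has mean square at most $q$.

### B. The Rate Bounds the Drift

For $\beta\in\mathcal B$ and a left step $i$, let
$$z_i(\beta)=\frac{\langle g_i,\beta\rangle}{\|(I-\Pi_i)\beta\|}.$$
Set $z_i(\beta)=0$ at right steps and whenever the denominator vanishes. Write $z=z(\hat\beta)\in\mathbb R^q$. The last term of (7) equals
$$\sum_{i\text{ left}}\|\theta_{>i}\|\,z_iu_i,\qquad\text{where }\theta_{>i}=(\theta_k)_{k>i}.$$

**Lemma 2.** $\ \mathbb E\big(\|z\|-\sqrt{2nR}\big)_+^2\le 2q+4$.

*Proof.* Fix $\beta$. Whether $z_i(\beta)$ is set to zero is determined by $\mathcal F_{i-1}$. Otherwise it is conditionally $\mathcal N(0,1)$, by Lemma 1. Replacing the zeros by independent standard Gaussians gives a standard Gaussian vector in $\mathbb R^q$. Hence
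$$P\big(\|z(\beta)\|>\sqrt q+\sqrt{2x}\big)\le e^{-x}.$$
A union bound over $\mathcal B$ yields
$$P\big(\|z\|>\sqrt q+\sqrt{2nR}+\sqrt{2x}\big)\le e^{-x}.$$
Integrating this tail bound proves the lemma. ∎

### C. The Side Variable

Round the coordinates of $\theta$ toward zero to multiples of $n^{-1/2}$, and normalize the result to a unit vector $\hat\theta$. Project $z$ onto the ball of radius $\sqrt{2nR}$, and round its coordinates toward zero to integers, obtaining $\hat z$. Both operations preserve zero coordinates, and
$$\|\theta-\hat\theta\|\le2\sqrt{q/n},\qquad\|\hat z\|^2\le2nR,\qquad\mathbb E\|z-\hat z\|^2\le cq.\tag{8}$$

Let $J$ consist of $\hat\theta$, $\hat z$ and the left/right pattern of the queries. By comparing volumes, a ball of radius $r$ in $\mathbb R^q$ contains at most $(2\pi e/q)^{q/2}(r+\sqrt q/2)^q$ integer points. It follows that $J$ takes at most $e^{cn\epsilon}$ values, so $H(J)\le cn\epsilon$.

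Conditioning on $J$ changes the law of the $\xi_k$. The next lemma repairs this. It uses Talagrand's inequality [17]: if $\mu$ is a probability measure on $\mathbb R^n$ with $D(\mu\|\gamma)<\infty$, the Knothe map $\psi$ that carries $\mu$ to $\gamma$ satisfies
$$\int\|\psi(x)-x\|^2\,d\mu\le2D(\mu\|\gamma).$$

**Lemma 3.** There are vectors $\xi'_k$, measurable with respect to $(\mathcal F_k,J)$, such that $\xi_k'\sim\mathcal N(0,I_n)$ is independent of $(\mathcal F_{k-1},J)$ and
$$\sum_k\mathbb E\|\xi_k-\xi_k'\|^2\le2H(J).$$

*Proof.* Let $\mu_k$ be the law of $\xi_k$ given $(\mathcal F_{k-1},J)$. Let $\xi'_k$ be the image of $\xi_k$ under the Knothe map from $\mu_k$ to $\gamma$. By Lemma 1,
$$\mathbb E\,D(\mu_k\|\gamma)=I(\xi_k;J\mid\mathcal F_{k-1}).$$
By the chain rule these terms sum to at most $H(J)$. Now apply Talagrand's inequality. ∎

Define
$$\mathbf U=\sum_k\hat\theta_k\xi_k'+\sum_{i\text{ left}}\|\hat\theta_{>i}\|\,\hat z_iu_i .\tag{9}$$
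Apart from the middle term of (7), the difference $\mathbf A\hat\beta-\mathbf U$ has three parts.

- The vector $\Xi(\theta-\hat\theta)$ has mean square at most $cq$, by (1) and (8).
- The vector $\sum_k\hat\theta_k(\xi_k-\xi'_k)$ has mean square at most $2H(J)$, by the Cauchy–Schwarz inequality and Lemma 3.
- The two drift terms differ in norm by at most $\|z-\hat z\|+\|\theta-\hat\theta\|\,\|\hat z\|$, since the $u_i$ are orthonormal. By (8), this has mean square at most $cq$.

Therefore $\mathbb E\|\mathbf A\hat\beta-\mathbf U\|^2\le cn\epsilon$.

### D. Identifying the Process

Given $J$, the division of the steps into rounds is deterministic. If there are fewer than $T$ rounds, append empty ones. Let $\mathsf L_t$ and $\mathsf R_t$ be the sets of left and right steps of round $t$. Define
$$\delta_t^2=\sum_{k\in\mathsf R_t}\hat\theta_k^2,\qquad \rho_t^2=\sum_{s\ge t}\delta_s^2,\qquad \mathbf Z_t=\frac1{\delta_t}\sum_{k\in\mathsf R_t}\hat\theta_k\xi'_k,\qquad \mathbf p_t=\sum_{i\in\mathsf L_t}\hat z_iu_i .$$
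If $\delta_t=0$, let $\mathbf Z_t$ be a fresh standard Gaussian vector. If $\rho_t=0$, omit $\mathbf p_t$ from all sums below.

Let $\mathcal G_{t-1}$ be generated by $J$, by $\mathbf Z_1,\dots,\mathbf Z_{t-1}$, and by $\mathcal F_k$ at the end of the left run of round $t$. Let $\mathcal G_T$ contain everything. Then $\mathbf p_t$ is $\mathcal G_{t-1}$-measurable. By Lemma 3, $\mathbf Z_t$ is standard Gaussian and independent of $\mathcal G_{t-1}$. Equation (9) reads
$$\mathbf U=\sum_t\delta_t\mathbf Z_t+\sum_t\rho_t\mathbf p_t .$$

Now spread each $\mathbf p_s$ over the steps $t\ge s$ by setting
$$\mathbf h_t=\delta_t\sum_{s\le t}\frac{\mathbf p_s}{\rho_s}.$$
This is $\mathcal G_{t-1}$-measurable, and $\sum_t\delta_t\mathbf h_t=\sum_s\rho_s\mathbf p_s$. So $\mathbf U$ is the output of a $T$-step process. The vectors $\mathbf p_s$ are mutually orthogonal, and hence
$$\sum_t\|\mathbf h_t\|^2=\sum_t\delta_t^2\sum_{s\le t}\frac{\|\mathbf p_s\|^2}{\rho_s^2}=\sum_s\|\mathbf p_s\|^2\le\|\hat z\|^2\le2nR .$$
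This proves part (a).

### E. Analysis of the Greedy Encoder

The bound on $\log|\mathcal B|=\sum_tL_t\log M$ follows from the definition of $L_t$.

Condition on everything up to and including the draw of $\mathbf h_t$. The block $\mathbf A_t$ is still standard Gaussian, so $g=\mathbf A_t^{\mathsf T}u$ and $(I-uu^{\mathsf T})\mathbf A_t$ are independent. The unit vector $\beta_t$ depends only on $g$ and $\tilde g$. Hence $\mathbf Z_t\sim\mathcal N(0,I_n)$, independently of the past, and the process has the required law. Moreover,
$$\mathbf A_t\beta_t-\mathbf h_t-\mathbf Z_t=\big(\langle g,\beta_t\rangle-\|\mathbf h_t\|-\zeta\big)\,u .\tag{10}$$

Let $g'=\alpha g+\sqrt{1-\alpha^2}\,\tilde g$. Then $g=\alpha g'+\sqrt{1-\alpha^2}\,g''$, with $g''$ standard Gaussian and independent of $g'$. It follows that $\langle g,\beta_t\rangle$ has mean
$$\alpha\,\omega_M\sqrt{L_t}=\min\{\|\mathbf h_t\|,\ \omega_M\sqrt{L_t}\}.$$
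Its variance is at most one, because a maximum of independent standard Gaussians has variance at most one by the Gaussian Poincaré inequality.

Since $\omega_M\sqrt{L_t}\ge\sqrt{2nR_t}$, the vector (10) has conditional mean square at most $2+(\|\mathbf h_t\|-\sqrt{2nR_t})_+^2$. Multiply (10) by $\delta_t$, sum over $t$, and apply the Cauchy–Schwarz inequality. This proves part (b). ∎

## VI. Discussion

For regression codes with i.i.d. Gaussian designs, the trade-off between rate and number of rounds is now determined for Gaussian sources, discrete memoryless sources and the Gaussian channel. In each case, successive approximation with two matrix-vector products per round matches every algorithm that uses $o(n)$ products and unlimited computation. AMP and outer codes may still reduce the size of the dictionary or the block length. They cannot reduce the number of rounds.

Three questions remain open. The first is the trade-off when $Q$ is a fixed fraction of $n$, between the regime studied here and exhaustive search. The second is the second-order term in $n$ for fixed $T$, since the error term in (2) has not been optimized. The third is the corresponding theory for spatially coupled and Hadamard designs, which our theorems do not cover.

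## Appendix A: Proof of Lemma 1

We claim that, given $\mathcal F_{k-1}$, the matrix $(I-P_k)\mathbf A(I-\Pi_k)$ is a standard Gaussian element of the space of matrices of that form. This holds for $k=1$.

Suppose it holds at step $k$. The query is determined by $\mathcal F_{k-1}$, and so are $P_k\mathbf A$ and $\mathbf A\Pi_k$. The new information in the answer is $(I-P_k)\mathbf Ab_k$ or $(I-\Pi_k)\mathbf A^{\mathsf T}u_k$. In suitable orthonormal bases, this is one column or one row of the unexplored block. It is therefore standard Gaussian on its subspace and independent of the rest of the block. The rest of the block is $(I-P_{k+1})\mathbf A(I-\Pi_{k+1})$.

This proves the claim at step $k+1$ and gives the law of $g_k$. Adding the independent vector $P_k\eta_k$ gives the law of $\xi_k$. ∎

## Appendix B: Proof of Theorem 2

Let $\mathcal S_r$ be the $r$-neighborhood of the discontinuities of $f$. Then $\gamma(\mathcal S_r)\to0$ as $r\to0$.

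**Lemma 4.** Let $\mathbf U$ be the output of a process with expected cost at most $nR$. For any random vector $\mathbf V$,
$$\frac1n\sum_iP\big(f(V_i)\ne f(U_i)\big)\le\frac{\mathbb E\|\mathbf V-\mathbf U\|^2}{nr^2}+\frac{R+\log2}{\log(1/\gamma(\mathcal S_r))}.$$

*Proof.* Condition on $J$. By the chain rule and convexity, the relative entropy of $(h_{t,i}+Z_{t,i})_{t\le T}$ from a standard Gaussian vector is at most $\frac12\sum_t\mathbb E[h_{t,i}^2\mid J]$. Since $\sum_t\delta_t^2=1$, the same bound holds for $U_i$ relative to $\gamma$.

Averaging over $i$ and $J$ shows that the average law $\mu$ of the $U_i$ satisfies $D(\mu\|\gamma)\le R$. Data processing then gives $\mu(\mathcal S_r)\log(1/\gamma(\mathcal S_r))\le R+\log2$. Finally, $f(V_i)\ne f(U_i)$ requires $U_i\in\mathcal S_r$ or $|V_i-U_i|\ge r$. ∎

**Part (a), converse.** By Theorem 1(a) and Lemma 4, replacing $\mathbf A\hat\beta$ by $\mathbf U$ changes the expected distortion by $o(1)$.

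Condition on $J=j$, and choose a coordinate uniformly at random. That coordinate is a scalar process with expected cost at most $R$, for some source law $p_j$. Let $p$ be the true source law. Since the $X_i$ are independent,
$$\mathbb E\,D(p_J\|p)\le\frac1n\sum_iI(X_i;J)\le\frac{H(J)}n\to0 .$$
Couple the source letter maximally to a letter of law $p$, and include the new letter in $\mathcal G_0$. This shows that the conditional distortion is at least
$$D_T(R;f)-d_{\max}\|p_j-p\|_{\rm TV}.$$
Average over $j$ and apply Pinsker's inequality.

**Part (a), achievability.** Take a scalar process that is nearly optimal in (5). Multiply its drifts by a constant slightly below one. Its expected cost is now below $R$, and by Lemma 4 its distortion changes arbitrarily little.

Apply Theorem 1(b) to $n$ independent copies, with $R_t=\frac12\mathbb Eh_t^2$ and $M=n$. The rate is below $R$ for large $n$. By (4) and Lemma 4, the distortion converges to that of the scalar process.

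**Part (b).** Apply Corollary 1 with $n=1$ and constant $J$, and use the definition of $D^*$.

**Part (c).** We discretize the Föllmer drift, using the following facts [18], [19]. Let $\ell\ge0$ be bounded with $\int\ell\,d\gamma=1$. Let $(V_s)_{s\le1}$ have density $\ell(V_1)$ with respect to Wiener measure. Then
$$V_s=B_s+\int_0^s\lambda_r\,dr,$$
where $B$ is a Brownian motion and $\lambda$ is a martingale on $[0,1)$. The relative entropy of the path up to time $s$ from Wiener measure is $\frac12\int_0^s\mathbb E\lambda_r^2\,dr$.

Let $p(y|x)$ attain $D^*(R)$, with output law $p^*$. Choose a step function $f$ that carries $\gamma$ to $p^*$. Given $X=x$, use
$$\ell_x(u)=\frac{p(f(u)\mid x)}{p^*(f(u))}.$$
Then $Y=f(V_1)$ has conditional law $p(y|x)$. Averaged over $X$, the process $V$ is a Brownian motion, because $\mathbb E\ell_X\equiv1$.

Put $\phi(s)=\mathbb E\lambda_s^2$, which is nondecreasing. We have $\frac12\int_0^1\phi=I(X;Y)\le R$, and
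$$\frac12\int_s^1\phi=I(X;Y\mid V_s)\le H(Y\mid V_s)\le c_1\sqrt{1-s}.\tag{11}$$
For the last inequality, suppose $V_s$ is at distance $r\sqrt{1-s}$ from the discontinuities of $f$. Then $Y\ne f(V_s)$ has conditional probability at most $2e^{-r^2/2}$, so the conditional entropy is $O(e^{-r^2/4})$. For $s\ge1/2$, integrate this against the bounded density of $V_s$. For $s<1/2$, enlarge $c_1$. By (11) and monotonicity, $(1-s)\phi(s)\to0$ as $s\to1$.

Choose the times $s_t=1-(1-t/T)^4$. Put
$$\delta_t^2=s_t-s_{t-1},\qquad Z_t=\frac{B_{s_t}-B_{s_{t-1}}}{\delta_t},\qquad \Lambda_t=\int_0^{s_t}\lambda_r\,dr+(1-s_t)\lambda_{s_t},$$
where $\Lambda_t$ is defined for $0\le t<T$ and $\Lambda_{-1}=0$. For $t\ge1$ we have $\Lambda_t-\Lambda_{t-1}=\int_{s_{t-1}}^{s_t}(1-s)\,d\lambda_s$, so the increments of $\Lambda$ are orthogonal. Define
$$h_t=\delta_t\sum_{j=0}^{t-1}\frac{\Lambda_j-\Lambda_{j-1}}{1-s_j}.$$
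This is a scalar process with output $U=B_1+\Lambda_{T-1}$, and
$$\sum_t\mathbb Eh_t^2=\phi(0)+\sum_{j=1}^{T-1}\int_{s_{j-1}}^{s_j}\frac{(1-s)^2}{1-s_j}\,d\phi(s).\tag{12}$$

Let $G_k=\int_{s_{T-k}}^1(1-s)\,d\phi(s)$. Integration by parts and (11) give
$$\phi(0)+G_T=\int_0^1\phi\le2R,\qquad G_k\le2c_1k^2/T^2 .$$
On the $j$th interval in (12), with $k=T-j$, we have $(1-s)/(1-s_j)\le(1+1/k)^4\le1+15/k$. Summation by parts now yields
$$\sum_t\mathbb Eh_t^2-2R\le15\sum_{k=1}^{T-1}\frac{G_{k+1}-G_k}k\le15\Big(\frac{G_T}{T-1}+\sum_{k=2}^{T-1}\frac{G_k}{k(k-1)}\Big)=O(1/T).$$

It remains to bound the distortion. The output $U$ is the endpoint obtained from $V$ by freezing its drift at time $s_{T-1}=1-T^{-4}$. By Girsanov's theorem, the relative entropy of $(X,V_1)$ from $(X,U)$ is at most
$$\frac12\int_{s_{T-1}}^1\mathbb E(\lambda_s-\lambda_{s_{T-1}})^2\,ds\le\frac12\int_{s_{T-1}}^1\phi\le \frac{c_1}{T^2}.$$
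Pinsker's inequality gives $\mathbb E\,d(X,f(U))\le D^*(R)+O(1/T)$. ∎

## Appendix C: Proof of Theorem 3

**Converse.** Normalize the decoder as in Section V-A, with a final right query that puts $\hat\beta$ in the span. Let $\Pi^{(t)}$ project onto the right queries of rounds $1,\dots,t$. Let $K_t$ project onto the span of $\mathbf Y$ and all left queries and right answers that precede the right run of round $t$. Its rank is at most $q+1$.

For $\beta\in\mathcal B$, put $\theta_k=\langle b_k,\beta\rangle$ and define
$$s_t=v+\|(I-\Pi^{(t)})\beta\|^2,\qquad S(\beta)=\sum_{t=1}^T\frac1{2s_t}\Big\|(I-K_t)\sum_{k\in\mathsf R_t}\theta_k\mathbf Ab_k\Big\|^2 .$$
We show that $S$ is small for the transmitted codeword. We then show that so small a value is very unlikely when $\mathbf Y$ is independent of $\mathbf A$.

*Step 1: the true channel.* Condition on the transmitted $\beta$. Put $\tilde{\mathbf A}=[\mathbf A,\mathbf w]$ and $\tilde\beta=(\beta,\sqrt v)$. Then $\mathbf Y=\tilde{\mathbf A}\tilde\beta$ is the answer to an initial right query. Given $\beta$, a left answer $\mathbf A^{\mathsf T}u$ also determines $\langle\mathbf w,u\rangle$. So Lemma 1 applies to $\tilde{\mathbf A}$.

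Consider a right step $k$. Write
$$\mathbf r=\mathbf Y-\mathbf A\Pi_k\beta,\qquad s=v+\|(I-\Pi_k)\beta\|^2 .$$
After the step these become $\mathbf r'=\mathbf r-\theta_k\mathbf Ab_k$ and $s'=s-\theta_k^2$. Split $(b_k,0)$ into its component along $((I-\Pi_k)\beta,\sqrt v)$ and an orthogonal remainder. The remainder is a new direction, so
$$(I-P_k)\mathbf Ab_k=(I-P_k)\Big(\frac{\theta_k}s\,\mathbf r+\sqrt{s'/s}\ \zeta_k\Big),$$
where $\zeta_k$ is a fresh standard Gaussian vector. Rearranging gives
$$(I-P_k)\Big(\frac{\mathbf r'}{s'}-\frac{\mathbf r}s\Big)=-\frac{\theta_k}{\sqrt{ss'}}(I-P_k)\zeta_k,\qquad\frac{\theta_k^2}{ss'}=\frac1{s'}-\frac1s.\tag{13}$$
By (1), the matrix of the $\zeta_k$ has squared norm at most $n+o(n)$ with probability tending to one.

Let $\mathbf r_t=\mathbf Y-\mathbf A\Pi^{(t)}\beta$. Since $(I-K_t)\mathbf r_{t-1}=0$, the vector in the $t$th term of $S(\beta)$ equals
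$$-s_t\,(I-K_t)\Big(\frac{\mathbf r_t}{s_t}-\frac{\mathbf r_{t-1}}{s_{t-1}}\Big).$$
Sum (13) over $\mathsf R_t$, during which $P_k$ is constant and has range inside that of $K_t$. With probability tending to one,
$$S(\beta)\le\frac{n+o(n)}2\sum_t\Big(1-\frac{s_t}{s_{t-1}}\Big)\le nC_T+o(n).\tag{14}$$
The second inequality is the AM–GM inequality, since $\prod_ts_t/s_{t-1}\ge v/(1+v)$.

*Step 2: an independent output.* Let $P_0$ be the law under which $\mathbf Y\sim\mathcal N(0,(1+v)I_n)$ is independent of $\mathbf A$. Use the vectors $\xi_k$ of Section V-A. For $k\in\mathsf R_t$ we have $(I-K_t)\mathbf Ab_k=(I-K_t)\xi_k$.

Fix a left/right pattern and a unit vector $\vartheta\in\mathbb R^q$ supported on its right steps. With the rounds given by this pattern, define
$$s_t=v+\sum_{t'>t}\sum_{k\in\mathsf R_{t'}}\vartheta_k^2,\qquad S_\vartheta=\sum_t\frac1{2s_t}\Big\|(I-K_t)\sum_{k\in\mathsf R_t}\vartheta_k\xi_k\Big\|^2 .$$
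Given the past, the $t$th squared norm is $s_{t-1}-s_t$ times a chi-squared variable with at least $n-q-1$ degrees of freedom. Therefore
$$\mathbb E_0\,e^{-S_\vartheta}\le\prod_t\Big(\frac{s_t}{s_{t-1}}\Big)^{(n-q-1)/2}=e^{-(n-q-1)C}.$$

For the decoder's output, $S(\hat\beta)=S_\theta$, where $\theta$ is its unit coefficient vector and the pattern is the realized one. By (1), there is a constant $c_2$ such that $\|\Xi\|^2\le c_2n$ outside an event of probability at most $e^{-nC}$. When this bound holds, $S_\vartheta$ is $O(n)$-Lipschitz in $\vartheta$. Replacing $\theta$ by the rounded vector $\hat\theta$ of Section V-C then changes it by $o(n)$.

There are $e^{o(n)}$ possible patterns and rounded vectors. Markov's inequality and a union bound give
$$P_0\big(S(\hat\beta)\le nC_T+o(n)\big)\le e^{n(C_T-C)+o(n)}.\tag{15}$$

*Step 3: change of measure.* When $\beta$ is sent, the log-likelihood ratio relative to $P_0$ is
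$$nC+\frac{\|\mathbf Y\|^2}{2(1+v)}-\frac{\|\mathbf Y-\mathbf A\beta\|^2}{2v}.$$
Under the true channel this is at most $nC+o(n)$ with probability tending to one. Restrict to this event and to (14), change measure, and sum over the disjoint events $\{\hat\beta=\beta\}$. Using (15),
$$P(\hat\beta=\beta)\le o(1)+\frac{e^{nC+o(n)}}{|\mathcal B|}\,P_0\big(S(\hat\beta)\le nC_T+o(n)\big)\le o(1)+e^{n(C_T-R)+o(n)} .$$
This tends to zero when $R>C_T$.

**Achievability.** Let $\kappa=(v/(1+v))^{1/T}$, $s_t=(1+v)\kappa^t$ and $\delta_t^2=s_{t-1}-s_t$. Fix $\varepsilon\in(0,1)$ and a prime $M\in[n,2n]$. Use $T$ blocks, each with
$$L=\Big\lfloor\frac{(1-\varepsilon)\,n(1-\kappa)}{2\log M}\Big\rfloor$$
sections. Transmit $\sum_t\delta_t\mathbf A_t\beta_t$, where the non-zero entries of $\beta_t$ equal $L^{-1/2}$. Their positions form a Reed–Solomon codeword over $\mathbb F_M$ of rate $1-\varepsilon+o(1)$.

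In round $t$, the decoder subtracts the blocks already decoded and obtains a residual $\mathbf r$. It selects the largest entry of $\mathbf A_t^{\mathsf T}\mathbf r$ in each section, and then applies the Reed–Solomon decoder.

To bound the probability of a first error in round $t$, we may use the true earlier blocks. Then $\mathbf r$ is $\delta_t\mathbf A_t\beta_t$ plus independent $\mathcal N(0,s_tI_n)$ noise. Given $\mathbf r$, the entries of $\mathbf A_t^{\mathsf T}\mathbf r/\|\mathbf r\|$ at wrong positions are standard Gaussian. Each true entry is Gaussian with variance at most one and mean
$$\frac{\delta_t\|\mathbf r\|}{s_{t-1}\sqrt L}\ \ge\ (1-o(1))\sqrt{\frac{2\log M}{1-\varepsilon}},$$
where the inequality holds with probability tending to one.

The largest wrong entry in a section is below $\sqrt{2\log M}$ with probability tending to one. Each section is therefore wrong with probability $o(1)$. By Markov's inequality, the fraction of wrong sections is below $\varepsilon/3$ with probability tending to one, and these errors are corrected. The rate tends to $(1-\varepsilon)^2C_T$, and $\varepsilon$ is arbitrary. ∎
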